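\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[bookmarks=false]{hyperref}
\DontPrintSemicolon

\newcommand{\Opt}{\mathrm{OPT}}
\newenvironment{proofof}[1]
{\par\noindent\textit{Proof of #1.}\ }
{\hfill\qed\par}

\title{Simpler Approximation for Unsplittable CVRP via a Single Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Ebert and Weismantel showed that the unsplittable Capacitated Vehicle Routing
Problem, with symmetric or asymmetric costs, can be approximated within
$\alpha+1.659$, where $\alpha$ is the approximation ratio for the corresponding
TSP. We give a short proof of this theorem, with the smaller ratio
$\alpha+1.625$. Their proof combines three solutions and ends with a computer
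verification. We show that the simplest of the three, obtained from one matching
and one round of tour partitioning, suffices on its own once its demand
threshold is lowered from $1/3$ to $1/5$. The analysis is an elementary estimate
for a single tour.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An instance of the unsplittable Capacitated Vehicle Routing Problem (CVRP),
which goes back to Dantzig and Ramser~\cite{DR59}, consists of a depot $s$, a
finite set $V$ of clients with demands $d\colon V\to[0,1]$, and non-negative
costs $c(x,y)$ for $x,y\in V\cup\{s\}$. The costs obey the triangle inequality
but need not be symmetric. A \emph{tour} leaves the depot, visits clients of
total demand at most one, and returns. The task is to find tours of minimum
total cost $\Opt$ whose client sets partition $V$.

Let $\alpha$ be the ratio of a polynomial-time approximation algorithm for the
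Traveling Salesman Problem (TSP), symmetric or asymmetric according to $c$.
Cutting a TSP tour into pieces, as proposed by Haimovich and Rinnooy
Kan~\cite{HR85}, led to the ratio $\alpha+2$ of Altinkemer and
Gavish~\cite{AG87}, which Blauth, Traub and Vygen~\cite{BTV23} lowered slightly
for symmetric costs. Friggstad, Mousavi, Rahgoshay and
Salavatipour~\cite{FMRS25} refined the cutting procedure. They reached
$\alpha+1.75$ with a matching and $\alpha+1+\ln 2+\epsilon$ with LP rounding.
Ebert and Weismantel~\cite{EW26} obtained $\alpha+1.659$ by taking the best of
their Matching Savings Algorithm and two runs of their Average Greedy Algorithm,
and certified the constant by interval arithmetic. Zhao and Xiao~\cite{ZX26},
in the revised version of their paper, combine LP rounding and matching over
many parameter values. By solving large factor-revealing LPs they get about
$\alpha+1.647$ in expectation and $\alpha+1.648$ deterministically. For
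symmetric costs only, much better ratios are now known from a TSP tour built by
weighted matroid parity: $2+\ln2+\epsilon$ by Zhao and Xiao~\cite{ZX26b} and
$5/2$ by Wang~\cite{Wang26}.

In this paper we give a short proof of the theorem of~\cite{EW26} for both kinds
of costs. The idea is as follows. The cutting procedure of~\cite{FMRS25} has a
demand threshold $\delta$, and it charges each client a \emph{potential} on top
of the cost of the TSP tour. The Matching Savings Algorithm first serves some
pairs of clients with demand above $\delta$ by tours of their own, chosen to
save as much as possible against these charges. In~\cite{EW26} it is run with
$\delta=1/3$, so that an optimum tour has at most two such clients. The bad case
is then an optimum tour with one client of demand $1/2$ and many tiny ones. It
offers no pair, and its potential can be $1+\frac{1}{2(1-\delta)}=\frac74$ times
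its cost.

With $\delta=1/5$ this factor drops to $13/8$. An optimum tour may now have three
or four clients above the threshold, and a matching cannot reproduce such a
tour. Our observation is that it does not have to. With four such clients, the
potential is always small enough. With two or three, it is either small enough
already or becomes so when the two largest are paired.

The algorithm is thus Algorithm~2 of~\cite{EW26} with one constant changed, and
as in that paper we compare its matching with one read off from an optimum
solution. Matchings on clients of demand below $1/3$ appear in~\cite{ZX26},
where every remaining client above a threshold must be served alone or in a
pair. The closest analysis is that of Wang~\cite{Wang26}, who takes $\delta=1/8$
and also weighs potential against savings on each optimum tour. Wang packs sets
of up to four clients by a squared-weight local search, and uses a second local
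search for tours with only one client above the threshold. What is new here is
Lemma~\ref{lem:tour}, which shows that pairs suffice for the following result.

\begin{theorem}\label{thm:main}
Unsplittable CVRP with symmetric or asymmetric costs has a polynomial-time
$(\alpha+\frac{13}{8})$-approximation algorithm. In particular, it has a
polynomial-time $(\alpha+1.659)$-approximation algorithm.
\end{theorem}

Besides the given TSP algorithm and shortest paths, we use one result without
proof: a matching of maximum weight in a graph with rational edge weights can be
found in polynomial time (Edmonds~\cite{Edm65}).

\subsection{Preliminaries}\label{sec:preliminaries}

We identify a tour $T$ with its set of clients and write $c(T)$ for its cost.
Functions on clients or edges are extended to sets by summation. The cheapest
ways to visit one client $v$, or two clients $v,w$, from the depot cost
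\begin{align*}
 R_0(v)&:=c(s,v)+c(v,s),\\
 c_{\{v,w\}}&:=\min\{c(s,v)+c(v,w)+c(w,s),\ c(s,w)+c(w,v)+c(v,s)\}.
\end{align*}
By the triangle inequality, skipping clients never makes a tour more expensive.
Hence, for every tour $T$, client $v\in T$ and pair $P\subseteq T$,
\begin{equation}\label{eq:shortcut}
 R_0(v)\le c(T)\qquad\text{and}\qquad c_P\le c(T).
\end{equation}

Call a client \emph{large} if its demand exceeds $1/5$. The \emph{excess} and
the \emph{potential} of a client $v$ are
\[
 e(v):=\max\bigl\{0,\ d(v)-\tfrac15\bigr\},\qquad
 \sigma(v):=\min\bigl\{1,\ \tfrac54\bigl(d(v)+e(v)\bigr)\bigr\}\cdot R_0(v).
\]
The minimum equals $1$ exactly when $d(v)\ge1/2$. The next lemma is the tour
partitioning bound of~\cite{FMRS25} for $\delta=1/5$, with clients of demand
above $1/2$ served separately as in~\cite{EW26,ZX26}.

\begin{lemma}[Friggstad et al.~\cite{FMRS25}]\label{lem:partition}
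For any $W\subseteq V$, one can compute in polynomial time tours whose client
sets partition $W$ and whose total cost is at most $\alpha\cdot\Opt+\sigma(W)$.
\end{lemma}

Appendix~\ref{app:partition} contains a complete proof.

\section{Matching Savings Algorithm}\label{sec:matching}

Let $H$ be the undirected graph on the large clients whose edges are the pairs
$P$ with $d(P)\le1$. Giving such a pair its own tour costs $c_P$ and removes
$\sigma(P)$ from the bound of Lemma~\ref{lem:partition}. We therefore weight the
edge $P$ by its \emph{saving}
\[
 u(P):=\sigma(P)-c_P .
\]

\begin{algorithm}[ht]
 Find a matching $M$ in $H$, not necessarily perfect, that maximizes $u(M)$\;
 Serve each pair $P\in M$ by a tour of cost $c_P$\;
 Serve the set $W$ of all other clients of $V$ using Lemma~\ref{lem:partition}\;
 \textbf{Return} all of these tours
 \caption{Matching Savings~\cite{EW26} with threshold $1/5$}\label{alg:matching}
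\end{algorithm}

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:matching} returns a feasible solution in polynomial time. For
every matching $M^*$ in $H$, the cost of this solution is at most
\[
 \alpha\cdot\Opt+\sigma(V)-u(M^*).
\]
\end{lemma}
\begin{proof}
The pairs in $M$ are disjoint and have demand at most one, so the solution is
feasible. The running time follows from~\cite{Edm65} and
Lemma~\ref{lem:partition}. Since $\sigma(W)=\sigma(V)-\sum_{P\in M}\sigma(P)$,
the cost is at most
\[
 \sum_{P\in M}c_P+\alpha\cdot\Opt+\sigma(W)=\alpha\cdot\Opt+\sigma(V)-u(M),
\]
and $u(M)\ge u(M^*)$ by the choice of $M$. \qed
\end{proof}

\section{Deriving the Approximation Ratio}\label{sec:ratio}

We build $M^*$ by taking at most one pair from each optimum tour.

\begin{lemma}\label{lem:tour}
Every tour $T$ satisfies $\sigma(T)\le\frac{13}{8}c(T)$, or there is an edge
$P\subseteq T$ of $H$ with $\sigma(T)-u(P)\le\frac{13}{8}c(T)$.
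\end{lemma}

The theorem follows by summation.

\begin{proofof}{Theorem~\ref{thm:main}}
Fix an optimum solution. From each of its tours $T$ with
$\sigma(T)>\frac{13}{8}c(T)$, take an edge $P$ as in Lemma~\ref{lem:tour}. The
tours partition $V$, so these edges form a matching $M^*$ in $H$, and summing
over all tours gives
\[
 \sigma(V)-u(M^*)\le\tfrac{13}{8}\Opt .
\]
By Lemma~\ref{lem:cost}, Algorithm~\ref{alg:matching} is a polynomial-time
$(\alpha+\frac{13}{8})$-approximation algorithm.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:tour}}
By~\eqref{eq:shortcut} and the definition of $\sigma$, every $X\subseteq T$
satisfies
\begin{equation}\label{eq:potential}
 \sigma(X)\le\tfrac54\bigl(d(X)+e(X)\bigr)\,c(T).
\end{equation}
If $e(T)\le\frac{3}{10}$, this gives
$\sigma(T)\le\frac54\cdot\frac{13}{10}\,c(T)=\frac{13}{8}c(T)$. So assume
$e(T)>\frac{3}{10}$, and let $k\ge1$ be the number of large clients in $T$.
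Their total demand is $\frac k5+e(T)\le1$, and hence $k\le3$.

Suppose that $k=1$. The large client $v$ has demand $\frac15+e(T)>\frac12$, so
$T\setminus\{v\}$ has demand less than $\frac12$ and no excess. Using
$\sigma(v)\le R_0(v)\le c(T)$ and~\eqref{eq:potential}, we get
\[
 \sigma(T)\le c(T)+\tfrac54\cdot\tfrac12\,c(T)=\tfrac{13}{8}c(T).
\]

Suppose that $k\in\{2,3\}$. Let $P$ consist of two clients of largest demand in
$T$, and let $X:=T\setminus P$. Then $P$ is an edge of $H$. As at most three
clients of $T$ have positive excess, $e(P)\ge\frac23e(T)$ and
$e(X)\le\frac13e(T)$. Moreover, $d(X)\le1-d(P)=\frac35-e(P)$. Therefore
\[
 d(X)+e(X)\le\tfrac35-\tfrac13e(T)<\tfrac12 ,
\]
and~\eqref{eq:shortcut} and~\eqref{eq:potential} yield
\[
 \sigma(T)-u(P)=c_P+\sigma(X)\le c(T)+\tfrac54\cdot\tfrac12\,c(T)
 =\tfrac{13}{8}c(T),
\]
as required.
\end{proofof}

\begin{remark}
No other threshold improves this analysis. For $\delta\in(0,\frac12)$, the
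constants $\frac15$ and $\frac54$ in Section~\ref{sec:preliminaries} become
$\delta$ and $\frac1{1-\delta}$. Place clients of total demand one at a common
point at distance $\frac12$ from the depot, so that $\Opt=1$. If
$\delta\ge\frac15$, let exactly one client be large, with demand $\frac12$. If
$\delta<\frac15$, let exactly three be large, each with demand
$\frac{1+\delta}{4}$ and thus potential $\frac12$. In both cases no edge has
positive saving, and $\sigma(V)$ equals
\[
 1+\frac{1}{2(1-\delta)}\ge\frac{13}{8}
 \qquad\text{and}\qquad
 \frac32+\frac{1-3\delta}{4(1-\delta)}>\frac{13}{8},
\]
respectively.
\end{remark}

\appendix
\renewcommand{\theHsection}{appendix.\thesection}

\section{Proof of Lemma~\ref{lem:partition}}\label{app:partition}

The argument is the random offset method of~\cite{FMRS25}, followed by the
shortest path computation of Beasley~\cite{Bea83}.

\begin{proofof}{Lemma~\ref{lem:partition}}
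Each $v\in W$ with $d(v)>\frac12$ gets its own tour, of cost
$R_0(v)=\sigma(v)$. We may thus assume that $W$ is non-empty and all its demands
are at most $\frac12$, so that $\sigma(v)=\frac54(d(v)+e(v))R_0(v)$ for $v\in W$.

Concatenating the optimum tours and short-cutting gives a TSP tour on
$W\cup\{s\}$ of cost at most $\Opt$. The TSP algorithm therefore finds one, say
$(s,v_1,\dots,v_m,s)$, of cost at most $\alpha\cdot\Opt$. To \emph{cut} between
consecutive clients $v,w$ means to travel from $v$ to $w$ through the depot.
Since $c(s,w)\le c(s,v)+c(v,w)$ and $c(v,s)\le c(v,w)+c(w,s)$, a cut raises the
cost by
\begin{equation}\label{eq:cut}
 c(v,s)+c(s,w)-c(v,w)\le\min\{R_0(v),R_0(w)\}.
\end{equation}

Let $a_i:=d(v_1)+\dots+d(v_i)$ and $a_0:=0$. Draw $\tau$ uniformly from
$[0,\frac45)$ and call the points of $\tau+\frac45\mathbb Z$ \emph{marks}. We cut
\begin{itemize}
 \item directly after $v_i$ if $i<m$ and $[a_{i-1},a_i)$ contains a mark, and
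 \item directly before $v_i$ if $i>1$ and $[a_{i-1},a_{i-1}+e(v_i))$ contains a
       mark.
\end{itemize}
A cut requested twice is made once. By~\eqref{eq:cut}, either cut at $v_i$ adds
at most $R_0(v_i)$. An interval of length $\ell$ contains a mark with
probability at most $\frac54\ell$. The expected increase in cost is thus at most
\[
 \sum_{i=1}^m\tfrac54\bigl(d(v_i)+e(v_i)\bigr)R_0(v_i)=\sigma(W).
\]

For every $\tau$, each resulting piece $v_i,\dots,v_j$ has demand at most one.
This is clear if $i=j$. If $i<j$, we did not cut after any of
$v_i,\dots,v_{j-1}$, nor before $v_j$. So $[a_{i-1},a_{j-1}+e(v_j))$ contains no
mark and has length at most $\frac45$, whence
\[
 a_j-a_{i-1}\le\tfrac45+d(v_j)-e(v_j)\le1 .
\]

Consequently, some partition of $v_1,\dots,v_m$ into consecutive pieces of
demand at most one costs at most $\alpha\cdot\Opt+\sigma(W)$. To find a cheapest
such partition, form the acyclic digraph on $\{0,\dots,m\}$ with an arc
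$(i-1,j)$ whenever $1\le i\le j\le m$ and $a_j-a_{i-1}\le1$. Give this arc the
cost of the tour $(s,v_i,\dots,v_j,s)$. The partitions correspond to the paths
from $0$ to $m$, and a shortest path can be computed in polynomial time.
\end{proofof}

\end{document}
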